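\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,paralist,bm,cite,xcolor}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\B}{\mathbf{B}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lip}{\mathrm{Lip}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the central limit theorem in total variation\\
for spatial averages of the stochastic heat equation}
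\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve a stochastic heat equation on $\R^d$ whose Gaussian noise is white
in time and has a finite spatial covariance measure. Chen, Khoshnevisan, Nualart
and Pu proved that the normalized spatial averages of $g(u(t\,,\cdot))$ converge
in total variation to a normal law, for Lipschitz and for certain locally
Lipschitz functions $g$. We give a short proof of their theorem in its full
generality. One integration by parts replaces the ergodic theory in their
argument, and a short-time estimate replaces the strict positivity of the
Malliavin derivative. The proof also gives a rate of convergence when both $g$
and the diffusion coefficient are merely Lipschitz.
\end{abstract}

\bigskip
\noindent{\it Running head:} A short proof of a CLT for SPDEs.

{\hypersetup{linkcolor=black}\tableofcontents}

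\section{Introduction}

We study the stochastic heat equation
\begin{equation}\label{E:SHE}
  \partial_t u=\tfrac12\Delta u+\sigma(u)\eta
  \quad\text{on }(0\,,\infty)\times\R^d,\qquad u(0)\equiv1.
\end{equation}
Here $\sigma:\R\to\R$ is Lipschitz, and $\eta$ is a centered Gaussian noise with
covariance $\delta_0(t-s)f(x-y)$, for a nonnegative-definite Borel measure
$f\ge0$ on $\R^d$. Our standing assumptions are finiteness of $f$ and Dalang's
condition:
\begin{equation}\label{E:f}
  0<f(\R^d)<\infty,\qquad
  \int_{\R^d}\frac{\widehat f(\d\xi)}{1+\|\xi\|^2}<\infty.
\end{equation}
Let $\bm p_t(x)=(2\pi t)^{-d/2}\exp(-\|x\|^2/(2t))$. The mild solution of
\eqref{E:SHE} is the limit of the Picard iterates
\begin{equation}\label{E:Picard}
  u_0\equiv1,\qquad
  u_{n+1}(t\,,x)=1+\int_{(0,t)\times\R^d}\bm p_{t-s}(x-y)\sigma(u_n(s\,,y))\,
  \eta(\d s\,\d y).
\end{equation}
By Dalang \cite{Dalang}, the iterates are bounded in every $L^q(\Omega)$ and
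converge in $L^2(\Omega)$, uniformly on each strip $[0\,,T]\times\R^d$. The limit
$u$ is continuous in $L^2(\Omega)$, and its law is invariant under spatial
translations.

Put $Q_N=[0\,,N]^d$. We are concerned with the fluctuations, as $N\to\infty$, of
\[
  \cS_{N,t}(g)=N^{-d}\int_{Q_N}g(u(t\,,x))\,\d x-\E[g(u(t\,,0))].
\]
Huang, Nualart and Viitasaari \cite{HNV} treated $g(v)=v$ and space-time white
noise by the Malliavin-Stein method of Nourdin and Peccati \cite{NP09,NP}. Chen,
Khoshnevisan, Nualart and Pu proved a central limit theorem (CLT) in distribution
for Lipschitz $g$ in \cite{CKNP2}. In \cite[Theorem 2.1]{CKNP} they obtained
convergence in total variation, for a class of functions that includes the
logarithm and therefore covers the KPZ equation. Recently, Li and Milesis
\cite{LM} obtained the rate $N^{-1/2}$ for measurable $g$, when $d=1$ and
$f=\delta_0$. Their result is in the Kolmogorov distance and does not give
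convergence in total variation.

The aim of this paper is a simpler proof of \cite[Theorem 2.1]{CKNP}. Let $D$ be
the Malliavin derivative, $\delta$ its adjoint, and $\cR=(I-L)^{-1}$ the resolvent
of the Ornstein-Uhlenbeck operator. The Malliavin-Stein method asks us to show
that spatial averages of random variables of the form
$\Gamma(X,Y)=\langle DX,\cR DY\rangle$ concentrate. The usual tool is the
Poincar\'e inequality \cite{Chatterjee}, but it calls for second derivatives of
$g$ and $\sigma$, which need not exist. We use instead the identity
\begin{equation}\label{E:key}
  \Gamma(X,Y)-\E[\Gamma(X,Y)]=\delta\big(\cR D(XY)-X\,\cR DY\big),
\end{equation}
which holds when $\E Y=0$. On the right, every derivative is smoothed by $\cR$.
The basic $L^2$ bound for $\delta$ therefore controls the variance in terms of
first derivatives alone.

The two proofs compare as follows.
\begin{compactitem}
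\item In \cite{CKNP}, concentration rests on the Clark-Ocone formula, a
  commutation rule for $D$ and shifts of the noise, an abstract ergodic theorem
  proved for the purpose, and the removal of a boundary term
  (\S\S3.3--3.4 and Proposition 4.5 there). All of this is replaced by
  \eqref{E:key} and Lemma \ref{L:var} below.
\item In \cite{CKNP}, positivity of the limiting variance is deduced from the
  strict positivity of $Du$, which relies on positivity theorems for SPDEs with
  random coefficients and Dirac initial data. We apply the Cauchy-Schwarz
  inequality to the noise in a thin time layer.
\item In \cite{CKNP}, the moment bound for $Du$ and the variance asymptotics for
  Lipschitz $g$ are taken from \cite{CKNP1,CKNP2}. Here both are proved.
\end{compactitem}

Several ingredients are due to others. As in \cite{HNV,CKNP}, we start from the
Malliavin-Stein bound and dominate $Du$ by the heat kernel. That domination is
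known \cite[Theorem 6.4]{CKNP1}. Our proof of it uses the same Brownian-bridge
identity, together with exponential weights in the manner of Foondun and
Khoshnevisan \cite{FK}. The closest precedent for \eqref{E:key} that we know is
the work of Nourdin, Nualart and Peccati \cite{NNP} on the Breuer-Major theorem.
They too write a centered Stein kernel as a divergence, and they use the product
rule and the smoothing effect of $L^{-1}$, along with Gebelein's inequality, to
work with a single derivative. See also Angst, Dalmao and Poly \cite{ADP}.
Bounding a variance from below by testing against the first Wiener chaos is a
classical device.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $|A|$ for the Lebesgue measure
of $A$, and $d_{\rm TV}$ for the total variation distance. The derivative of a
Lipschitz function means a fixed Borel version that is bounded by the Lipschitz
constant. The letter $C$ denotes finite constants that may depend on
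$d,f,\sigma,g$, the times and the moment exponents, but never on $N$ or on spatial
variables.

\section{Main results}\label{S:Main}

For $t_1,t_2\ge0$, let
\begin{align*}
  \B_{N,t_1,t_2}(g)&=N^d\Cov[\cS_{N,t_1}(g)\,,\cS_{N,t_2}(g)],\\
  \B_{t_1,t_2}(g)&=\int_{\R^d}\Cov[g(u(t_1,y))\,,g(u(t_2,0))]\,\d y.
\end{align*}
When $t_1=t_2=t$ we write $\B_{N,t}(g)$ and $\B_t(g)$. We assume that one of the
following holds.
\begin{compactenum}[(i)]
\item $g$ is Lipschitz on $\R$.
\item $g\in C^1(\R)$, and there is $k>4$ such that
  \begin{equation}\label{E:mom}
    \|g(u(t\,,0))\|_k+\|g'(u(t\,,0))\|_k<\infty\qquad\text{for all }t>0.
  \end{equation}
\item $\sigma(0)=0$,
  $\int_{\R^d}(1+\|\xi\|^2)^{\alpha-1}\widehat f(\d\xi)<\infty$ for some
  $\alpha\in(0\,,1]$, $g\in C^1(0\,,\infty)$, and \eqref{E:mom} holds for some $k>4$.
\end{compactenum}
In Case (iii), the conditions on $\sigma$ and $f$ imply that $u(t\,,x)>0$ a.s.\
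(Chen and Huang \cite{CH}), so that $g(u(t\,,x))$ is defined. We use them for
nothing else.

The following is \cite[Theorem 2.1]{CKNP}, with a more general criterion in Part 3.

\begin{theorem}\label{T:TV}
In each of Cases {\rm(i)--(iii)}:
\begin{compactenum}
\item For all $t_1,t_2\ge0$, the integral $\B_{t_1,t_2}(g)$ converges absolutely,
  and $\B_{N,t_1,t_2}(g)\to\B_{t_1,t_2}(g)$ as $N\to\infty$.
\item If $t>0$ and $\B_t(g)>0$, then
  \[
    \lim_{N\to\infty}d_{\rm TV}\left(N^{d/2}\cS_{N,t}(g)\,,\,
    {\rm N}(0\,,\B_t(g))\right)=0.
  \]
\item If $t>0$ and $\E[g'(u(t\,,0))\sigma(u(t\,,0))]\ne0$, then $\B_t(g)>0$.
  In particular, $\B_t(g)\in(0\,,\infty)$ for all $t>0$ in Case {\rm(iii)} if
  neither $\sigma$ nor $g'$ vanishes anywhere on $(0\,,\infty)$.
\end{compactenum}
\end{theorem}

For the KPZ equation, $\sigma(v)=v$ and $g=\log$, so the expectation in Part 3
equals $1$.

The same proof is quantitative. Define
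\begin{equation}\label{E:rho}
  \rho_{t_1,t_2}(y)=\int_0^{t_1\wedge t_2}(\bm p_{t_1+t_2-2s}*f)(y)\,\d s,
  \qquad \rho_t=\rho_{t,t},
\end{equation}
and note that $\int_{\R^d}\rho_{t_1,t_2}(y)\,\d y=(t_1\wedge t_2)f(\R^d)<\infty$.

\begin{theorem}\label{T:rate}
In each of Cases {\rm(i)--(iii)}, for every $t>0$ there is a constant $C$ such
that, whenever $\B_{N,t}(g)>0$,
\[
  d_{\rm TV}\left(\frac{\cS_{N,t}(g)}{\sqrt{\Var(\cS_{N,t}(g))}}\,,\,
  {\rm N}(0\,,1)\right)
  \le\frac{C}{\B_{N,t}(g)}\int_{\R^d}\min\{\rho_t(y)\,,N^{-d/2}\}\,\d y.
\]
\end{theorem}

\begin{remark}
The last integral is at most $C\ell^dN^{-d/2}+\int_{\|y\|>\ell}\rho_t(y)\,\d y$ for
every $\ell>0$. It is thus $O(N^{-dm/(2d+2m)})$ if $f$ has a finite moment of order
$m>0$, and $O(N^{-d/2}(\log N)^{d/2})$ if $f$ has compact support, as for white
noise. The better rate $N^{-d/2}$ is proved in \cite{CKNP} when $g(v)=v$, and when
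$\sigma(v)=v$ and $g$ is $C^2$; no rate is given there for general $\sigma$ and $g$.
We do not revisit those two special cases, nor the functional CLT of \cite{CKNP}.
\end{remark}

\section{Preliminaries}

\subsection{Standard facts from Malliavin calculus and Stein's method}

Let $\HH_0$ be the Hilbert space generated by $L^2(\R^d)$ with the inner product
\[
  \langle\phi\,,\psi\rangle_{\HH_0}=\int_{\R^d}\d z\int_{\R^d}f(\d y)\,\phi(z)\psi(z-y),
  \qquad\text{so that}\quad
  \|\phi\|_{\HH_0}^2\le f(\R^d)\|\phi\|_{L^2(\R^d)}^2 .
\]
The noise is an isonormal process on $\HH=L^2(\R_+;\HH_0)$, and we assume that it
generates the underlying $\sigma$-algebra. We follow Nualart \cite{Nualart} for the
operators $D$ and $\delta$ and the spaces $(\DD^{1,q},\|\cdot\|_{1,q})$ and
$\DD^{1,2}(\HH)=\HH\otimes\DD^{1,2}$.\footnote{These spaces are separable and embed
continuously in $L^2(\Omega)$ or $L^2(\Omega;\HH)$. A map into one of them is
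therefore Borel as soon as it is Borel into the corresponding $L^2$ space. This
justifies the Bochner integrals below, and their exchange with $D$ and $\delta$.}
By \cite[Propositions 1.3.1 and 1.3.3]{Nualart},
\begin{align}
  \|\delta(U)\|_2&\le\|U\|_{\DD^{1,2}(\HH)}
    &&\text{for }U\in\DD^{1,2}(\HH),\label{E:delta}\\
  \delta(XV)&=X\delta(V)-\langle DX,V\rangle_\HH
    &&\text{for }X\in\DD^{1,4},\ V\in L^4(\Omega;\HH),\ \delta(V)\in L^4(\Omega).
    \label{E:prod}
\end{align}
We also use the chain rule in the following form \cite[Chapter I, \S7]{BH}: if
$X\in\DD^{1,q}$ with $q\ge2$ and $\varphi$ is Lipschitz, then
$\varphi(X)\in\DD^{1,q}$ and $D\varphi(X)=\varphi'(X)DX$ for every Borel version
$\varphi'$ of the derivative.

Let $\{P_r\}_{r\ge0}$ be the Ornstein-Uhlenbeck semigroup, and
$\cR=\int_0^\infty\e^{-r}P_r\,\d r$. This operator is a contraction on $L^q(\Omega)$
and on $L^q(\Omega;\HH)$, and it acts on a random field separately at each point
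$(s\,,z)$. It multiplies the $n$th Wiener chaos by $1/(n+1)$, while $\delta D$
multiplies it by $n$. Hence
\begin{equation}\label{E:rep}
  X-\E X=\delta(\cR DX)\qquad\text{for }X\in\DD^{1,2}.
\end{equation}
Moreover, $\cR$ gains one derivative:
\begin{equation}\label{E:smooth}
  \|\cR X\|_{1,q}\le2\|X\|_q\qquad\text{for }q\ge2.
\end{equation}
Indeed, if $\eta'$ is an independent copy of $\eta$, then Mehler's formula and
Gaussian integration by parts give
\[
  \langle DP_rX,h\rangle_\HH=(\e^{2r}-1)^{-1/2}\,
  \E'\big[X\big(\e^{-r}\eta+\sqrt{1-\e^{-2r}}\,\eta'\big)\,\eta'(h)\big].
\]
Thus $\|DP_rX\|_\HH\le(\e^{2r}-1)^{-1/2}(P_rX^2)^{1/2}$, and \eqref{E:smooth} follows
because $\int_0^\infty\e^{-r}(\e^{2r}-1)^{-1/2}\,\d r=1$.

Set $\Gamma(X,Y)=\langle DX,\cR DY\rangle_\HH$. By \eqref{E:rep} and duality,
$\E[\Gamma(X,Y)]=\Cov(X,Y)$. The Malliavin-Stein bound \cite{NP09,NP} states that,
for every centered $Z\in\DD^{1,2}$ and every $b>0$,
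\begin{equation}\label{E:Stein}
  d_{\rm TV}(Z\,,{\rm N}(0\,,b))\le\frac2b\,\E|b-\Gamma(Z,Z)|.
\end{equation}
The number $b$ need not be the variance of $Z$. To see this, scale so that $b=1$.
By Stein's lemma \cite[Theorem 3.3.1]{NP}, applied to continuous test functions,
the distance is at most the supremum of $|\E[\psi'(Z)-Z\psi(Z)]|$ over $\psi\in C^1$
with $|\psi'|\le2$. By \eqref{E:rep}, this expectation equals
$\E[\psi'(Z)(1-\Gamma(Z,Z))]$.

Finally, since $f\ge0$, pointwise bounds on random fields pass to their
$\HH$-norms. Let $K,K'\in\HH$ be nonnegative functions whose time sections lie in
$L^2(\R^d)$, and let $U,V$ be measurable random fields. The Cauchy-Schwarz inequality
under the integral sign shows that
\begin{align}
  \|U(s\,,z)\|_2\le K(s\,,z),\ \|V(s\,,z)\|_2\le K'(s\,,z)
   &\ \Longrightarrow\ \E|\langle U,V\rangle_\HH|\le\langle K,K'\rangle_\HH,
   \label{E:dom1}\\
  \|U(s\,,z)\|_{1,2}\le K(s\,,z),\ \|V(s\,,z)\|_{1,2}\le K'(s\,,z)
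   &\ \Longrightarrow\ |\langle U,V\rangle_{\DD^{1,2}(\HH)}|\le\langle K,K'\rangle_\HH.
   \label{E:dom2}
\end{align}
In \eqref{E:dom2}, the conclusion includes that $U,V\in\DD^{1,2}(\HH)$. Likewise, if
$q\ge2$ and $\|U(s\,,z)\|_q\le K(s\,,z)$, then Minkowski's inequality gives
$\|U\|_{L^q(\Omega;\HH)}\le\|K\|_\HH$. If $U$ is also predictable, the
Burkholder-Davis-Gundy inequality then gives
\begin{equation}\label{E:BDG}
  \Big\|\int U\,\d\eta\Big\|_q\le c_q\|K\|_\HH .
\end{equation}

\subsection{The derivative of the solution}

The function
\[
  \kappa(r)=\|\bm p_r\|_{\HH_0}^2=(2\pi)^{-d}\int_{\R^d}\e^{-r\|\xi\|^2}\widehat f(\d\xi)
\]
is nonincreasing, and it is integrable near $0$ by \eqref{E:f}. Consequently
$K_{t,x}(s\,,z)=\bm p_{t-s}(x-z)\bm 1_{(0,t)}(s)$ belongs to $\HH$. By the semigroup
property,
\begin{equation}\label{E:KK}
  \langle K_{t_1,x}\,,K_{t_2,y}\rangle_\HH=\rho_{t_1,t_2}(x-y).
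\end{equation}

\begin{lemma}\label{L:Du}
Fix $t>0$ and $q\ge2$. There is a bounded function $\gamma$ on $(0\,,t]$, with
$\gamma(0+)=0$, such that for every $x\in\R^d$ we have $u(t\,,x)\in\DD^{1,q}$ and
\begin{equation}\label{E:Du}
  D_{s,z}u(t\,,x)=K_{t,x}(s\,,z)\sigma(u(s\,,z))+J(s\,,z).
\end{equation}
Here $J$ is a measurable random field that vanishes for $s\ge t$ and satisfies
$\|J(s\,,z)\|_q\le\gamma(t-s)K_{t,x}(s\,,z)$ for $s<t$. In particular,
$\|D_{s,z}u(t\,,x)\|_q\le CK_{t,x}(s\,,z)$.
\end{lemma}

\begin{proof}
Let $M$ be the supremum of $\|\sigma(u_n(s\,,z))\|_q$ over $n\ge0$, $s\le t$ and
$z\in\R^d$. For $\beta>0$ define
\[
  \gamma_0(\theta)^2=8c_q^2\,\lip(\sigma)^2\int_0^\theta\e^{-2\beta r}\kappa(r/2)\,\d r,
\]
and fix $\beta$ so large that $\gamma_0(t)\le1$. We prove by induction that
$u_n(\tau\,,x)\in\DD^{1,q}$ and
\begin{equation}\label{E:ind}
  \|D_{s,z}u_n(\tau\,,x)\|_q\le2M\e^{\beta(\tau-s)}\bm p_{\tau-s}(x-z)
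  \qquad[0<s<\tau\le t].
\end{equation}
The derivative vanishes for $s\ge\tau$ by adaptedness, and the case $n=0$ is trivial.
Assume \eqref{E:ind} for some $n$, and write $\theta=\tau-s$. The rule for
differentiating a stochastic integral \cite[\S1.3]{Nualart}, applied to
\eqref{E:Picard}, yields
\[
  D_{s,z}u_{n+1}(\tau\,,x)=\bm p_\theta(x-z)\sigma(u_n(s\,,z))+J_n,
\]
where
\[
  J_n=\int_{(s,\tau)\times\R^d}\bm p_{\tau-r}(x-y)\sigma'(u_n(r\,,y))
  D_{s,z}u_n(r\,,y)\,\eta(\d r\,\d y).
\]
As a function of $y$, the product $\bm p_{\tau-r}(x-y)\bm p_{r-s}(y-z)$ equals
$\bm p_\theta(x-z)$ times a translate of $\bm p_{(\tau-r)(r-s)/\theta}$. Apply
\eqref{E:BDG} and \eqref{E:ind}, and change $r$ into $\tau-r$, to get
\[
  \|J_n\|_q^2\le4c_q^2\,\lip(\sigma)^2M^2\e^{2\beta\theta}\bm p_\theta(x-z)^2
  \int_0^\theta\e^{-2\beta r}\kappa\Big(\frac{r(\theta-r)}{\theta}\Big)\d r.
\]
The second half of $(0\,,\theta)$ contributes no more to the integral than the first,
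and on the first half $r(\theta-r)/\theta\ge r/2$. Therefore
\begin{equation}\label{E:Jn}
  \|J_n\|_q\le\gamma(\theta)\bm p_\theta(x-z),
  \qquad\text{where }\gamma(\theta)=M\e^{\beta\theta}\gamma_0(\theta).
\end{equation}
Since $\gamma_0\le1$, this closes the induction.

Now take $\tau=t$ and fix $x$. By \eqref{E:ind}, the sequence $u_n(t\,,x)$ is bounded in
$\DD^{1,q}$. Hence $u(t\,,x)\in\DD^{1,q}$, and $Du_n(t\,,x)\to Du(t\,,x)$ weakly in
$L^2(\Omega;\HH)$; see \cite[Lemmas 1.2.3 and 1.5.3]{Nualart}. By \eqref{E:Jn}, the ratios
$J_n/K_{t,x}$ are bounded in $L^2$ of the finite measure
$\P\otimes K_{t,x}(s\,,z)\,\d s\,\d z$. Let $J/K_{t,x}$ be a weak limit point. The bound
\eqref{E:Jn} defines a closed convex set, so $J$ satisfies it too. To obtain
\eqref{E:Du}, pair the formula for $Du_{n+1}(t\,,x)$ with $\zeta\phi$ in
$L^2(\Omega;\HH)$, where $\zeta$ is a bounded random variable and
$\phi\in C_c(\R_+\times\R^d)$. We may pass to the limit because $\phi*f$ is bounded and
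$\sigma(u_n)\to\sigma(u)$ uniformly in $L^2(\Omega)$.
\end{proof}

Define $F_{t,x}=g(u(t\,,x))-\E[g(u(t\,,0))]$.

\begin{lemma}\label{L:F}
In each of Cases {\rm(i)--(iii)}, for $t>0$ and $x\in\R^d$ we have $F_{t,x}\in\DD^{1,4}$,
$DF_{t,x}=g'(u(t\,,x))Du(t\,,x)$, and
\begin{equation}\label{E:F}
  \|F_{t,x}\|_{1,4}\le C,\qquad\|D_{s,z}F_{t,x}\|_4\le CK_{t,x}(s\,,z).
\end{equation}
\end{lemma}

\begin{proof}
In Case (i), \eqref{E:mom} holds for every $k$. In all cases, we use Lemma \ref{L:Du} with
$1/q=1/4-1/k$. The bounds \eqref{E:F} then follow from the formula for $DF_{t,x}$ by
H\"older's inequality and stationarity.

In Case (i), that formula is the chain rule. Otherwise, let the compact intervals
$[a_m,b_m]$ increase to the domain of $g$, and apply the chain rule to the Lipschitz
function
\[
  v\mapsto(-n)\vee\big(g(a_m\vee(v\wedge b_m))\wedge n\big),
\]
whose derivative is a.e.\ equal to $g'(v)\bm 1_{\{a_m<v<b_m,\ |g(v)|<n\}}$. Let
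$m\to\infty$ and then $n\to\infty$. Both $g(u(t\,,x))$ and
$|g'(u(t\,,x))|\,\|Du(t\,,x)\|_\HH$ lie in $L^4(\Omega)$, so both limits hold in $\DD^{1,4}$
by dominated convergence.
\end{proof}

\section{CLT: Proof of Theorem \ref{T:TV}, Parts 1 and 2, and of Theorem \ref{T:rate}}

We begin with the variance estimate on which the CLT rests.

\begin{lemma}\label{L:var}
Fix $t>0$. For all $y\in\R^d$ and all bounded Borel sets $A\subset\R^d$,
\[
  \Var\left(\int_A\Gamma(F_{t,x+y}\,,F_{t,x})\,\d x\right)\le C|A|,
\]
where $C$ depends neither on $y$ nor on $A$.
\end{lemma}

\begin{proof}
Let $X=F_{t,x+y}$ and $Y=F_{t,x}$. These are centered elements of $\DD^{1,4}$, so
$XY\in\DD^{1,2}$. By \eqref{E:rep} and \eqref{E:prod},
\[
  \delta(\cR D(XY))=XY-\E[XY],\qquad\delta(X\,\cR DY)=XY-\Gamma(X,Y).
\]
Subtracting gives \eqref{E:key}. That is, $\Gamma(X,Y)-\E[\Gamma(X,Y)]=\delta(U_x)$, where
\[
  U_x(s\,,z)=\cR\big(XD_{s,z}Y+YD_{s,z}X\big)-X\,\cR D_{s,z}Y .
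\]
Apply \eqref{E:smooth} with $q=2$ to the first term and with $q=4$ to the second.
H\"older's inequality and \eqref{E:F} yield
\begin{align*}
  \|U_x(s\,,z)\|_{1,2}
  &\le C\big(\|X\|_{1,4}\|D_{s,z}Y\|_4+\|Y\|_4\|D_{s,z}X\|_4\big)\\
  &\le C\big(K_{t,x}+K_{t,x+y}\big)(s\,,z).
\end{align*}
By \eqref{E:delta}, \eqref{E:dom2} and \eqref{E:KK}, the variance in question equals
\begin{align*}
  \Big\|\delta\Big(\int_AU_x\,\d x\Big)\Big\|_2^2
  &\le\int_A\!\int_A\langle U_x\,,U_{x'}\rangle_{\DD^{1,2}(\HH)}\,\d x\,\d x'\\
  &\le C\int_A\!\int_A\big[2\rho_t(x-x')+\rho_t(x-x'+y)+\rho_t(x-x'-y)\big]\,\d x\,\d x'.
\end{align*}
The last double integral is at most $4tf(\R^d)|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:TV}, Part 1]
We may assume that $t_1,t_2>0$, since $u(0)$ is constant. As $\cR$ is a contraction on
$L^2(\Omega)$, we obtain from \eqref{E:F}, \eqref{E:dom1} and \eqref{E:KK} that
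\begin{equation}\label{E:L1}
  |\Cov(F_{t_1,x+y}\,,F_{t_2,x})|\le\E|\Gamma(F_{t_1,x+y}\,,F_{t_2,x})|
  \le C\rho_{t_1,t_2}(y).
\end{equation}
The right-hand side is integrable in $y$. By stationarity,
\[
  \B_{N,t_1,t_2}(g)=\int_{\R^d}\Cov(F_{t_1,y}\,,F_{t_2,0})\,
  \frac{|Q_N\cap(Q_N-y)|}{N^d}\,\d y.
\]
The fraction is at most $1$ and tends to $1$, so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:TV}, Part 2, and of Theorem \ref{T:rate}]
Let $Z_N=N^{d/2}\cS_{N,t}(g)=N^{-d/2}\int_{Q_N}F_{t,x}\,\d x$. Since $\Gamma$ is bilinear,
\[
  \Gamma(Z_N,Z_N)=\int_{\R^d}G_N(y)\,\d y,\quad\text{where}\quad
  G_N(y)=N^{-d}\int_{Q_N\cap(Q_N-y)}\Gamma(F_{t,x+y}\,,F_{t,x})\,\d x.
\]
The quantity $\E|G_N(y)-\E G_N(y)|$ is at most $C\rho_t(y)$ by \eqref{E:L1}, and at most
$CN^{-d/2}$ by Lemma \ref{L:var}. Because $\E[\Gamma(Z_N,Z_N)]=\B_{N,t}(g)$, it follows that
\begin{equation}\label{E:conc}
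  \E\big|\Gamma(Z_N,Z_N)-\B_{N,t}(g)\big|
  \le C\int_{\R^d}\min\{\rho_t(y)\,,N^{-d/2}\}\,\d y.
\end{equation}
Theorem \ref{T:rate} is now \eqref{E:Stein} with $b=\B_{N,t}(g)$. The right-hand side of
\eqref{E:conc} tends to $0$ by dominated convergence, and $\B_{N,t}(g)\to\B_t(g)$ by Part 1.
Hence \eqref{E:Stein} with $b=\B_t(g)$ proves Part 2.
\end{proof}

\section{Nondegeneracy: Proof of Theorem \ref{T:TV}, Part 3}

Fix $t>0$, and suppose that $a=\E[g'(u(t\,,0))\sigma(u(t\,,0))]$ is not zero. We show that
$Z_N$ remains correlated with the noise just before time $t$.

By Lemmas \ref{L:Du} and \ref{L:F} and stationarity,
\begin{align*}
  \E[D_{s,z}F_{t,x}]-aK_{t,x}(s\,,z)
  &=\E\big[g'(u(t\,,x))J(s\,,z)\big]\\
  &\quad+K_{t,x}(s\,,z)\,\E\big[g'(u(t\,,x))\{\sigma(u(s\,,z))-\sigma(u(t\,,x))\}\big].
\end{align*}
Hence, for $\ep\in(0\,,t)$, $s\in(t-\ep\,,t)$ and every $x\in\R^d$,
\begin{equation}\label{E:layer}
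  \int_{\R^d}\big|\E[D_{s,z}F_{t,x}]-aK_{t,x}(s\,,z)\big|\,\d z\le\lambda(\ep),
\end{equation}
where
\[
  \lambda(\ep)=\|g'(u(t\,,0))\|_2\sup_{0<r<\ep}\Big\{\gamma(r)+\lip(\sigma)
  \int_{\R^d}\bm p_r(z)\|u(t-r\,,z)-u(t\,,0)\|_2\,\d z\Big\}.
\]
Since $u$ is bounded and continuous in $L^2(\Omega)$ on $[0\,,t]\times\R^d$, we have
$\lambda(0+)=0$. Fix $\ep$ with $\lambda(\ep)<|a|$.

Let $h_N=N^{-d/2}\bm 1_{(t-\ep,t)\times Q_N}$, so that $\|h_N\|_\HH^2\le\ep f(\R^d)$. By duality,
\[
  \E[Z_N\eta(h_N)]=N^{-d}\int_{Q_N}\d x\int_{t-\ep}^t\d s\int_{\R^d}\d z\
  \E[D_{s,z}F_{t,x}]\,(\bm 1_{Q_N}*f)(z).
\]
Replace $\E[D_{s,z}F_{t,x}]$ by $aK_{t,x}(s\,,z)$. By \eqref{E:layer} and the bound
$\bm 1_{Q_N}*f\le f(\R^d)$, the error is at most $\ep f(\R^d)\lambda(\ep)$. The resulting
expression is
\[
  a\int_0^\ep\d r\int_{\R^d}(\bm p_r*f)(y)\,\frac{|Q_N\cap(Q_N-y)|}{N^d}\,\d y,
\]
which tends to $a\ep f(\R^d)$ as $N\to\infty$. The Cauchy-Schwarz inequality gives
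$|\E[Z_N\eta(h_N)]|^2\le\B_{N,t}(g)\,\ep f(\R^d)$. Letting $N\to\infty$, we conclude that
\[
  \B_t(g)\ge\ep f(\R^d)\,\big(|a|-\lambda(\ep)\big)^2>0.
\]

Finally, suppose that we are in Case (iii) and that neither $\sigma$ nor $g'$ vanishes on
$(0\,,\infty)$. The continuous function $g'\sigma$ then has a constant strict sign there.
Since $u(t\,,0)>0$ a.s., it follows that $a\ne0$. This completes the proof of Theorem
\ref{T:TV}.\qed

\end{document}
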